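# The Bazzoni–Mantese–Tonolo theorem from the five lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a good $n$-tilting module over an arbitrary ring $R$, and let $S=\operatorname{End}_R(T)$. Bazzoni, Mantese and Tonolo proved that $\mathbb R\mathrm{Hom}_R(T,-)$ embeds the unbounded derived category $\mathcal D(R)$ in $\mathcal D(S)$, and that $\mathcal D(R)$ is the quotient of $\mathcal D(S)$ by the kernel of $-\otimes^{\mathbb L}_ST$. We give a short, elementary proof. A projective resolution and the counit of the adjunction turn out to be the values, at $T$ and at $R$, of one natural chain map. The first is a quasi-isomorphism by definition, and the five lemma transfers this to the second.

## 1. The theorem

Rings are associative with identity, and modules are right modules unless stated otherwise. We write $\operatorname{Add}T$ for the summands of direct sums of copies of $T$, and $\operatorname{add}T$ for the summands of finite such sums. An $R$-module $T$ is *$n$-tilting* if:

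- **(T1)** $T$ has a projective resolution of length at most $n$.
- **(T2)** $\operatorname{Ext}^i_R(T,T^{(\alpha)})=0$ for all $i>0$ and all cardinals $\alpha$.
- **(T3)** There is an exact sequence $0\to R\to T_0\to\dots\to T_m\to0$ with all $T_j\in\operatorname{Add}T$.

It is *classical* if the projectives in (T1) can be chosen finitely generated. It is *good* if:

- **(T3′)** There is an exact sequence $0\to R\to T_0\to\dots\to T_n\to0$ with all $T_j\in\operatorname{add}T$.

Let $\operatorname{Gen}_n(T)$ be the class of modules $M$ admitting an exact sequence $T^{(\alpha_n)}\to\dots\to T^{(\alpha_1)}\to M\to0$. Two $n$-tilting modules are *equivalent* if they have the same class $\operatorname{Gen}_n$.

Put $S=\operatorname{End}_R(T)$ and consider the adjoint pair
$$
\mathbf G=-\otimes^{\mathbb L}_ST:\ \mathcal D(S)\rightleftarrows\mathcal D(R)\ :\mathbf H=\mathbb R\mathrm{Hom}_R(T,-),
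$$
with unit $\eta$ and counit $\varepsilon$. Let $\Sigma$ be the class of morphisms inverted by $\mathbf G$, and put
$$
\mathcal E=\operatorname{Ker}\mathbf G,\qquad
\mathcal E_\perp=\{N:\operatorname{Hom}_{\mathcal D(S)}(E,N)=0\text{ for all }E\in\mathcal E\}.
$$

**Theorem** ([BMT, Proposition 1.3, Theorem 2.2, Corollary 2.4]).

**A.** *Every $n$-tilting module is equivalent to a good $n$-tilting module.*

**B.** *Let $T$ be a good $n$-tilting module. Then:*

1. *The counit $\varepsilon:\mathbf{GH}\to\mathrm{Id}_{\mathcal D(R)}$ is invertible.*
2. *$\mathbf H$ is fully faithful.*
3. *$\Sigma$ admits a calculus of left fractions, and $\mathcal D(S)[\Sigma^{-1}]=\mathcal D(S)/\mathcal E$.*
4. *Write $\mathbf G=\Theta q$, where $q$ is the quotient functor. Then $\Theta:\mathcal D(S)/\mathcal E\to\mathcal D(R)$ is a triangle equivalence with quasi-inverse $q\mathbf H$.*
5. *$\mathbf H$ and $\mathbf G$ restrict to quasi-inverse triangle equivalences between $\mathcal D(R)$ and $\mathcal E_\perp$.*

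### Earlier proofs

The classical case is due to Happel [Ha] and Cline–Parshall–Scott [CPS], and the case $n=1$ to Bazzoni [Ba]. The substance of the theorem is B(1), from which B(2)–(5) follow formally.

The original proof [BMT] first shows that ${}_ST$ has a finite resolution by finitely generated projectives, that $\operatorname{Ext}_S^{>0}(T,T)=0$, and that $R\cong\operatorname{End}({}_ST)$. It then invokes Miyashita's Tor-vanishing and evaluation lemmas [Mi]. Finally it computes $\mathbf G$ termwise on an unbounded complex of Tor-acyclic modules, a step that relies on the finite flat dimension of ${}_ST$.

Yang [Ya] gave a proof by dg categories and recollements, for algebras over a field. Generalizations are due to Bazzoni–Pavarin [BP] and Nicolás–Saorín [NS]. The recent treatment of big tilting complexes by Pan–Xu [PX] goes through a dg double-centralizer theorem.

The simplest complete proof I know is that of Breaz and Modoi [BM]. It has four steps.

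1. Thick-subcategory arguments show that $T$ is compact over its dg endomorphism algebra $B$, and that $R\to\mathbb R\mathrm{Hom}_{B^{op}}(T,T)$ is invertible.
2. A derived evaluation morphism
$$\mathbb R\mathrm{Hom}_R(T,M)\otimes_B^{\mathbb L}Y\to\mathbb R\mathrm{Hom}_R(\mathbb R\mathrm{Hom}_{B^{op}}(Y,T),M)$$
is constructed. Another thick-subcategory argument shows that it is invertible for compact $Y$.
3. The resulting isomorphism for $Y=T$ is identified with the counit.
4. The result is transferred from $B$ to $S$.

### What is new

The contribution is the proof of B(1) in Section 3. It replaces these four steps by one induction over short exact sequences of ordinary modules.

The proof needs no preliminary theorem about the $S$-module $T$, such as compactness, self-orthogonality or the double-centralizer property. It uses no evaluation isomorphism, dg algebra or double complex. It works with the counit itself, so no identification remains to be checked, and unbounded complexes need no separate argument. For A, a direct sum of copies of $T$ serves in place of the iterated construction in [BMT].

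The underlying idea, varying one argument of a composition pairing, is an old one. I know it from Auslander's projectivization and from the Morita theory of Dwyer–Greenlees–Iyengar [DGI], which works over derived endomorphism ring spectra. The point here is that once one pair of resolutions is fixed, the *underived* pairing over the *ordinary* ring $S$ suffices. I have not seen this proof in the literature. The formal deductions in Section 4 are standard (cf. [GZ, I.1.3]) and are included for completeness.

## 2. Background

The proof of the Theorem uses two foundational facts, both already needed to state it.

**Resolutions** [Sp, BN]. Every complex of modules has a K-injective resolution $I$ with injective terms, and a K-projective resolution $P$ with projective terms. Morphisms into $I$, or out of $P$, are the same in the homotopy category $\mathcal K$ as in $\mathcal D$.

By definition, $\mathbf H(I)=\operatorname{Hom}_R(T,I)$ and $\mathbf G(P)=P\otimes_ST$. The derived adjunction is the ordinary one:
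$$
\operatorname{Hom}_{\mathcal K(S)}(P,\operatorname{Hom}_R(T,I))\cong\operatorname{Hom}_{\mathcal K(R)}(P\otimes_ST,I).
$$
In particular, if $\pi:P\to\operatorname{Hom}_R(T,I)$ is a K-projective resolution, the counit at $I$ is the adjoint of $\pi$:
$$
\varepsilon_I:P\otimes_ST\to I,\qquad p\otimes t\mapsto\pi(p)(t).\tag{$*$}
$$

**Verdier quotients** [Ve, Chapter II]. Let $\mathcal E$ be a thick subcategory of a triangulated category $\mathcal C$. The morphisms with cone in $\mathcal E$ admit a calculus of left and right fractions, and $\mathcal C/\mathcal E$ is the localization at them. It is triangulated, and each triangle functor annihilating $\mathcal E$ induces a unique triangle functor on it.

## 3. The counit is invertible

*Proof of B(1).* Represent a given object of $\mathcal D(R)$ by a K-injective complex $I$ with injective terms. Choose a K-projective resolution $\pi:P\to\operatorname{Hom}_R(T,I)$ with projective terms. For every $R$-module $X$, define
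$$
c_X:P\otimes_S\operatorname{Hom}_R(X,T)\longrightarrow\operatorname{Hom}_R(X,I),\qquad p\otimes g\longmapsto\pi(p)\circ g.
$$
Since $\pi$ is an $S$-linear chain map, $c_X$ is a well-defined map of complexes of abelian groups, natural in $X$. Under the identifications $P\otimes_SS=P$ and $\operatorname{Hom}_R(R,-)=\mathrm{Id}$, and by $(*)$,
$$
c_T=\pi\qquad\text{and}\qquad c_R=\varepsilon_I.
$$

Call $X$ *admissible* if $c_X$ is a quasi-isomorphism and $\operatorname{Ext}_R^i(X,T)=0$ for all $i>0$. Then $T$ is admissible. By additivity, so is every module in $\operatorname{add}T$.

Let $0\to X\to Y\to Z\to0$ be exact, with $Y$ and $Z$ admissible. We claim that $X$ is admissible. The long exact Ext sequence gives $\operatorname{Ext}_R^i(X,T)=0$ for $i>0$. Consider the commutative diagram
$$
\begin{array}{ccccccc}
0\to&P\otimes_S\operatorname{Hom}_R(Z,T)&\to&P\otimes_S\operatorname{Hom}_R(Y,T)&\to&P\otimes_S\operatorname{Hom}_R(X,T)&\to0\\[2pt]
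&\big\downarrow{\scriptstyle c_Z}&&\big\downarrow{\scriptstyle c_Y}&&\big\downarrow{\scriptstyle c_X}&\\[2pt]
0\to&\operatorname{Hom}_R(Z,I)&\to&\operatorname{Hom}_R(Y,I)&\to&\operatorname{Hom}_R(X,I)&\to0.
\end{array}
$$
The top row is exact because $\operatorname{Ext}^1_R(Z,T)=0$ and $P$ has projective terms. The bottom row is exact because $I$ has injective terms. The five lemma, applied to the long exact cohomology sequences, shows that $c_X$ is a quasi-isomorphism. This proves the claim.

Now break (T3′) into short exact sequences $0\to K_j\to T_j\to K_{j+1}\to0$, with $K_0=R$ and $K_n=T_n$. The modules $K_n,K_{n-1},\dots,K_0$ are admissible in turn. Hence $\varepsilon_I=c_R$ is a quasi-isomorphism. ∎

## 4. The formal consequences

*Proof of B(2).* The composite
$$
\operatorname{Hom}(M,M')\xrightarrow{\ \mathbf H\ }\operatorname{Hom}(\mathbf HM,\mathbf HM')\cong\operatorname{Hom}(\mathbf{GH}M,M')
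$$
is precomposition with $\varepsilon_M$. It is bijective by B(1). ∎

*Proof of B(3).* Since $\mathbf G$ is a triangle functor, $\mathcal E$ is thick, and a morphism lies in $\Sigma$ exactly when its cone lies in $\mathcal E$. So $\Sigma$ is the class that defines the Verdier quotient. ∎

*Proof of B(4).* We have $\Theta q\mathbf H=\mathbf{GH}\cong\mathrm{Id}$. The identity $\varepsilon_{\mathbf GN}\circ\mathbf G\eta_N=1$ and B(1) give $\eta_N\in\Sigma$ for all $N$. Thus the maps $q\eta_N:qN\to q\mathbf H\Theta(qN)$ are invertible. They are natural for morphisms of $\mathcal D(S)$, hence also for inverses of morphisms in $\Sigma$. Therefore $\mathrm{Id}\cong q\mathbf H\Theta$. ∎

*Proof of B(5).* For $E\in\mathcal E$ we have $\operatorname{Hom}(E,\mathbf HM)\cong\operatorname{Hom}(\mathbf GE,M)=0$. So $\mathbf H$ takes values in the triangulated subcategory $\mathcal E_\perp$.

If $N\in\mathcal E_\perp$, the cone $C$ of $\eta_N:N\to\mathbf{HG}N$ therefore lies in $\mathcal E_\perp$. It also lies in $\mathcal E$, since $\eta_N\in\Sigma$. Hence $1_C=0$, and $\eta_N$ is invertible. Together with B(1), this gives the equivalence. ∎

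**Remark.** Part B used only (T3′) and $\operatorname{Ext}_R^{>0}(T,T)=0$. The proof therefore also covers this wider class of modules, which was treated in [NS] by dg methods.

## 5. Existence of a good tilting module

*Proof of A.* Let $T$ be $n$-tilting. We first arrange that $m=n$ in (T3). If $m<n$, append zeros. If $m>n$, break (T3) into sequences $0\to K_j\to T_j\to K_{j+1}\to0$, with $K_0=R$ and $K_m=T_m$. Dimension shifting with (T2), followed by (T1), gives
$$
\operatorname{Ext}_R^1(T_m,K_{m-1})\cong\operatorname{Ext}_R^m(T_m,R)=0.
$$
So $K_{m-1}$ is a summand of $T_{m-1}$, and we may end (T3) with $K_{m-1}$. Repeat until $m=n$.

Choose an infinite cardinal $\kappa$ such that every $T_j$ is a summand of $T'=T^{(\kappa)}$. Then (T3) for $T$ is (T3′) for $T'$. Condition (T1) passes to direct sums, and (T2) passes to $T'$ because
$$
\operatorname{Ext}^i_R(T',-)\cong\operatorname{Ext}^i_R(T,-)^\kappa.\tag{$**$}
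$$
So $T'$ is a good $n$-tilting module.

Clearly $\operatorname{Gen}_n(T')\subseteq\operatorname{Gen}_n(T)$. Conversely, take an exact sequence $T^{(\alpha_n)}\to\dots\to T^{(\alpha_1)}\to M\to0$. Choose $\lambda\ge\kappa,\alpha_1,\dots,\alpha_n$ and put $U=T^{(\lambda)}\cong T'^{(\lambda)}$. Add a summand $U\xrightarrow{1}U$ in positions $i+1,i$ for each $1\le i<n$, and a summand $U$ with zero differential in position $n$. The sequence stays exact, and each term to the left of $M$ becomes isomorphic to $U$. Hence $M\in\operatorname{Gen}_n(T')$. ∎

This completes the proof of the Theorem.

## 6. Complements

The two further results of [BMT] follow quickly from B(5). Put
$$
KE_i=\{M:\operatorname{Ext}^j_R(T,M)=0\text{ for }j\ne i\},\qquad
KT_i=\{N:\operatorname{Tor}_j^S(N,T)=0\text{ for }j\ne i\}.
$$
By $(**)$, replacing $T$ by $T^{(\kappa)}$ does not change $KE_i$. From now on $T$ is a good $n$-tilting module.

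**Corollary 1.** *The functors $\operatorname{Ext}_R^i(T,-)$ and $\operatorname{Tor}^S_i(-,T)$ are quasi-inverse equivalences between $KE_i$ and $KT_i\cap\mathcal E_\perp$.*

*Proof.* The functors $\mathbf H(-)[i]$ and $\mathbf G(-)[-i]$ are quasi-inverse equivalences between $\mathcal D(R)$ and $\mathcal E_\perp$. Restrict them, on each side, to the modules whose image is isomorphic to a module. These are exactly $KE_i$ and $KT_i\cap\mathcal E_\perp$, and the restricted functors are the stated ones. ∎

For the second result we use two standard facts about any ring $A$ [BN, Ke]. The compact objects of $\mathcal D(A)$ are, up to isomorphism, the bounded complexes of finitely generated projectives. The smallest triangulated subcategory containing $A$ and closed under direct sums is $\mathcal D(A)$.

**Corollary 2.** *The following are equivalent: (a) $T$ is classical; (b) $\mathcal E_\perp$ is closed under direct sums; (c) $\mathcal E=0$.*

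*Proof.* If (a) holds, then $T$ is compact, so $\mathbf H$ preserves direct sums. Its essential image is $\mathcal E_\perp$, which gives (b).

If (b) holds, then $\mathcal E_\perp=\mathcal D(S)$, because $S\cong\mathbf H(T)$ lies in $\mathcal E_\perp$. This gives (c).

If (c) holds, then $\mathbf G$ is an equivalence, so $T\cong\mathbf G(S)$ is compact. Thus $T$ has a resolution by finitely generated projectives. By (T1), truncating at the $n$-th syzygy gives (a). ∎

Classical tilting modules are good [GT, §5.1]. For them, B(5) and Corollary 2 give $\mathcal D(R)\simeq\mathcal D(S)$, the unbounded form of the equivalence of [Ha, CPS].
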